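\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcounter{thmctr}
\newtheorem{thm}[thmctr]{Theorem}
\newtheorem{lemma}[thmctr]{Lemma}
\newtheorem*{definition}{Definition}

\newcommand{\disc}[3]{\texttt{Disc}$^{(#1)}(#2,{\geq}#3,\mu)$}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}

\title{Perfect Packings in Quasirandom Hypergraphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lenz and Mubayi proved that a quasirandom hypergraph with quasirandom links has a perfect
$F$-packing whenever $F$ is adapted to the two notions of quasirandomness involved. We give a short,
self-contained proof of their theorem in full generality, with explicit constants. The main step is
a greedy construction of a small $F$-packing in which every uncovered vertex can take the place of
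linearly many covered vertices. The proof uses no absorbing lemma, regularity lemma or concentration
inequality, and it counts copies of no hypergraph larger than $F$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a family of $k$-subsets of it, called
edges. We identify $H$ with its family of edges, so $H$ has $|H|$ edges, and we put $v(H)=|V(H)|$.
The least number of edges through a vertex is denoted by $\delta(H)$. The \emph{link} $L_H(v)$ of a
vertex $v$ is the $(k-1)$-graph on $V(H)-v$ formed by the sets $S$ with $S\cup\{v\}\in H$. A
\emph{labeled copy} of a $k$-graph $F$ in $H$ is an injection $V(F)\to V(H)$ taking edges to edges,
and a \emph{perfect $F$-packing} is a collection of such copies whose images partition $V(H)$. A
\emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers $V(H)$.

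By the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, a large quasirandom graph
of linear minimum degree has a perfect $F$-packing for any fixed graph $F$, subject to divisibility.
For hypergraphs there are many inequivalent notions of quasirandomness (see~\cite{ACHPS,Towsner}),
and which $F$ can be packed depends on the notion. Lenz and Mubayi treated weak quasirandomness
in~\cite{LM1} and proved a theorem for general notions in~\cite{LM2}. For weak quasirandomness, Ding,
Han, Sun, Wang and Zhou~\cite{DHSWZ} later reduced the packing problem to that of covering each vertex
by a copy of $F$, using lattice-based absorption and hypergraph regularity. Under the still weaker
assumption that there are no large partite holes, Nenadov and Pehova~\cite{NP} found perfect packings
in graphs, and Han, Im, Kim and Yang~\cite{HIKY} found perfect matchings and spanning hypertrees in
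hypergraphs.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{LM2}. We first
recall the definitions that its statement requires.

\subsection{Notions of Hypergraph Quasirandomness}
\label{sub:notions}

An \emph{antichain} is a family of sets none of which contains another. An antichain
$\cI\subseteq 2^{[k]}$ is \emph{full} if it has at least two members and their union is $[k]$. If $L$
is an $r$-graph and $R\subseteq V(L)^r$, then $L\cap R$ denotes the set of $(z_1,\dots,z_r)\in R$ with
$\{z_1,\dots,z_r\}\in L$. The next two definitions are those of~\cite{LM2}, which build on the work of
Towsner~\cite{Towsner}.

\begin{definition}
  Let $r\geq 1$, let $L$ be an $r$-graph, and let $\cA\subseteq 2^{[r]}$. An \emph{$\cA$-layout}
  $\Lambda$ is a choice of a family $\lambda_A\subseteq\binom{V(L)}{|A|}$ for each $A\in\cA$. Write
  $K_r(\Lambda)$ for the set of tuples $(z_1,\dots,z_r)$ of distinct vertices with
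  $\{z_i:i\in A\}\in\lambda_A$ for all $A\in\cA$. For $0<q,\mu<1$, we say that $L$ satisfies
  \disc{r}{\cA}{q} if
  \[
    |L\cap K_r(\Lambda)|\geq q|K_r(\Lambda)|-\mu\, v(L)^r
    \qquad\text{for all $\cA$-layouts $\Lambda$.}
  \]
\end{definition}

\begin{definition}
  Let $\cI\subseteq 2^{[k]}$ and $\cJ\subseteq 2^{[k-1]}$. A $k$-graph $F$ is \emph{$\cI$-adapted} if
  its edges can be listed as $E_1,\dots,E_t$ so that every $E_i$ has the following property.
  \begin{itemize}
    \item[(I)] Some bijection $\phi_i:E_i\to[k]$ maps each of the sets $E_j\cap E_i$, $j<i$, into a
      member of $\cI$.
  \end{itemize}
  It is \emph{$(\cI,\cJ)$-adapted} if, in addition, there are a vertex $x\in V(F)$, called the
  \emph{root}, and a second listing $E_1,\dots,E_t$ of the edges, in which every $E_i$ avoiding $x$
  satisfies (I) and every $E_i$ containing $x$ has the following property.
  \begin{itemize}
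    \item[(J)] Some bijection $\phi_i:E_i-x\to[k-1]$ maps each of the sets $(E_j\cap E_i)-x$, $j<i$,
      into a member of $\cJ$.
  \end{itemize}
  In both properties the member may depend on $j$.
\end{definition}

\subsection{Our Results}
\label{sub:results}

We give a new proof of the following theorem.

\begin{thm}[Lenz and Mubayi {\cite[Theorem 1]{LM2}}] \label{thm:main}
  Fix $k\geq 2$, a full antichain $\cI\subseteq 2^{[k]}$, a family $\cJ\subseteq 2^{[k-1]}$, an
  $(\cI,\cJ)$-adapted $k$-graph $F$, and $0<\alpha,p<1$. Then there are $\mu>0$ and $n_0$ such that a
  $k$-graph $H$ on $n\geq n_0$ vertices, with $v(F)\mid n$, has a perfect $F$-packing whenever
  \begin{itemize}
    \item $H$ satisfies \disc{k}{\cI}{p}, and
    \item $L_H(v)$ satisfies \disc{k-1}{\cJ}{\alpha} for every $v\in V(H)$.
  \end{itemize}
\end{thm}

The proof gives $\mu=c_F\min\{\alpha,p\}^{(2v(F)+1)|F|}$, where $c_F>0$ depends only on $F$, and
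$n_0=\lceil 1/\mu\rceil$.

Let $f=v(F)$, and let $G$ be the $f$-graph formed by the vertex sets of the copies of $F$ in $H$. A
routine count (Lemma~\ref{lem:embed}) shows that $\delta(G)=\Omega(n^{f-1})$ and that $G$ has an edge
across any $f$ large sets. These two properties force a perfect matching (Lemma~\ref{lem:matching}).
Our contribution is a direct proof of this last implication, by one greedy construction and one
repeated exchange. It compares with earlier arguments as follows.

\begin{itemize}
  \item The proof in~\cite{LM2} assembles $2f-1$ copies of $F$ into a grid on $f^2$ vertices. It
    verifies that the grid is adapted at $f$ vertices simultaneously, and counts grids by an embedding
    lemma with several prescribed vertices. It then quotes the probabilistic absorbing lemma
    of~\cite{LM1}. We need none of these steps, and we count only $F$ itself, with at most one
    prescribed vertex.

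  \item Apart from its explicit constants, the statement of Lemma~\ref{lem:matching} is due to Han,
    Im, Kim and Yang~\cite[Theorem 1.3]{HIKY}. They obtain it in the course of proving their theorem
    on hypertrees, whose proof uses absorption and the template method of
    Montgomery~\cite{Montgomery}. The proof in~\cite{NP} also rests on templates. Our proof of
    Lemma~\ref{lem:matching} uses only averaging.
\end{itemize}

Several ingredients are borrowed. Reserving a small structure to take in leftover vertices is the idea
of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and our exchange is a
standard absorber; see~\cite{NP} and compare~\cite{LoM}. Krivelevich, Kwan and Sudakov~\cite{KKS} match
single vertices to disjoint $(f-1)$-sets under a codegree condition. Halving weights is the
multiplicative weights method~\cite{LW}, a familiar substitute for random selection.
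Section~\ref{sec:embedding} is a version of the usual edge-by-edge count~\cite{KNRS,LM2}, and a random
partition is used for a similar purpose in~\cite{LM2}. No result from these papers is assumed.

Section~\ref{sec:matching} contains the matching lemma and Section~\ref{sec:embedding} the count.
Section~\ref{sec:packing} combines them to prove Theorem~\ref{thm:main}.

\section{Matching Lemma}
\label{sec:matching}

\begin{definition}
  In an $f$-graph $G$, a vertex $v$ \emph{completes} an $(f-1)$-set $S$ if $S\cup\{v\}\in G$.
\end{definition}

\begin{lemma} \label{lem:matching}
  Let $f\geq 2$, $0<c<1$ and $\epsilon=c^2/(16f)$. Let $G$ be an $f$-graph on $n\geq 4/\epsilon^2$
  vertices, with $f\mid n$, such that
  \begin{itemize}
    \item[(i)] $\delta(G)\geq cn^{f-1}$, and
    \item[(ii)] $G\cap(U_1\times\dots\times U_f)\neq\emptyset$ for all sets
      $U_1,\dots,U_f\subseteq V(G)$, not necessarily disjoint, of size at least $\epsilon n$.
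  \end{itemize}
  Then $G$ has a perfect matching.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $m=\lceil cn/(2f)\rceil$. We choose pairwise disjoint edges
$S_1\cup\{u_1\},\dots,S_m\cup\{u_m\}$, where $|S_i|=f-1$, such that
\begin{equation} \label{eq:swap}
  \text{every vertex outside these edges completes at least $2\epsilon n$ of the sets $S_i$.}
\end{equation}

Initially every vertex has weight $1$. In round $i\leq m$, let $X$ be the set of vertices not yet
covered and let $W$ be its total weight. Only $f(i-1)<cn/2$ vertices are covered, so $W>0$. Two
vertices lie together in at most $n^{f-2}$ edges, so by (i) each vertex of $X$ completes at least
$\frac{c}{2}n^{f-1}$ of the $(f-1)$-subsets of $X$. There are at most $n^{f-1}$ such subsets. By
averaging, we can choose one of them, $S_i$, such that the vertices of $X$ completing $S_i$ have total
weight at least $cW/2$. Halve the weights of all these vertices, and let $u_i$ be any one of them.

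Each round multiplies the total weight of the uncovered vertices by at most $1-c/4$. Since
$cm/4\geq 2\epsilon n$ and $\ln n\leq\sqrt{n}\leq\epsilon n/2$, after $m$ rounds this total is at most
\[
  ne^{-cm/4}\leq e^{-3\epsilon n/2}\leq 2^{-2\epsilon n}.
\]
So the weight of every uncovered vertex has been halved at least $2\epsilon n$ times, which
proves~\eqref{eq:swap}.

\medskip
\textbf{Step 2.} Extend these $m$ edges to a maximal matching $M$. The uncovered vertices span no
edge, so by (ii) there are fewer than $\epsilon n$ of them. Their number is divisible by $f$, and we
cover them $f$ at a time by the exchange below. Each exchange removes $f$ of the edges
$S_i\cup\{u_i\}$ from $M$ and uncovers no vertex. Hence fewer than $\epsilon n$ of these edges are
ever removed.

Let $v_1,\dots,v_f$ be distinct vertices not covered by the current matching $M$, and put
\[
  U_j=\{u_i : S_i\cup\{u_i\}\in M \text{ and $v_j$ completes $S_i$}\}
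  \qquad (1\leq j\leq f).
\]
By~\eqref{eq:swap}, $|U_j|\geq 2\epsilon n-\epsilon n=\epsilon n$. So (ii) gives an edge
$\{u_{i_1},\dots,u_{i_f}\}$ with $u_{i_j}\in U_j$ for all $j$. The indices $i_j$ are distinct, as an
edge has $f$ vertices. Replace the $f$ edges $S_{i_j}\cup\{u_{i_j}\}$ of $M$ by the $f+1$ disjoint
edges
\[
  S_{i_1}\cup\{v_1\},\ \dots,\ S_{i_f}\cup\{v_f\},\ \{u_{i_1},\dots,u_{i_f}\}.
\]
The new matching covers the same vertices as before together with $v_1,\dots,v_f$. Repeating the
exchange yields a perfect matching.
\end{proof}

The point of Step 1 is that $S_i$ is chosen before $u_i$. A given vertex $v$ need not be able to
replace any other, since its link may be disjoint from all other links. But such a vertex keeps its
weight until a set $S_i$ that it completes is chosen, and then $v$ itself becomes $u_i$. Thus
exceptional vertices need no separate treatment.

\section{Embedding Lemma}
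\label{sec:embedding}

Layouts consist of unordered sets, whereas embedding $F$ imposes conditions on ordered tuples (as in
the definitions of~\cite{ACHPS}). The first lemma of this section passes from one to the other at the
cost of a constant factor.

\begin{definition}
  Let $\cA\subseteq 2^{[r]}$. A set $R\subseteq V^r$ is \emph{$\cA$-determined} if it is defined by a
  list of conditions, each of which involves only the coordinates in a single member of $\cA$.
\end{definition}

\begin{lemma} \label{lem:ordered}
  Let $r\geq 1$ and $n\geq 1/\mu$, and let $L$ be an $r$-graph on at most $n$ vertices satisfying
  \disc{r}{\cA}{q}. Then every $\cA$-determined set $R\subseteq V(L)^r$ satisfies
  \[
    |L\cap R|\geq q\,r^{-2r}|R|-2\mu n^r.
  \]
\end{lemma}

\begin{proof}
Give the vertices independent, uniformly random colors from $[r]$. Let $R'$ be the set of $z\in R$
such that $z_i$ has color $i$ for all $i$. A tuple of $R$ with distinct entries lies in $R'$ with
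probability $r^{-r}$, and at most $\binom{r}{2}n^{r-1}\leq r^r\mu n^r$ tuples have a repeated entry.
So we may fix a coloring with $|R'|\geq r^{-r}|R|-\mu n^r$. Define a layout $\Lambda$ by
\[
  \lambda_A=\big\{\{z_i:i\in A\}:z\in R'\big\} \qquad (A\in\cA).
\]
Clearly $R'\subseteq K_r(\Lambda)$.

We claim that every $y\in K_r(\Lambda)$ is a rearrangement of a tuple in $R$. Let $B$ be the union of
the members of $\cA$. For each $A\in\cA$, all colors in $A$ occur on $\{y_i:i\in A\}$. Hence all
colors in $B$ occur on the $|B|$ vertices $\{y_i:i\in B\}$, and so each occurs there exactly once. For
$i\in B$ let $z_i$ be the one of color $i$, and for $i\notin B$ let $z_i=y_i$. Then $z$ is a
rearrangement of $y$. For each $A\in\cA$ there is a $z'\in R'$ with $\{z'_i:i\in A\}=\{y_i:i\in A\}$,
and comparing colors gives $z'_i=z_i$ for all $i\in A$. So $z$ satisfies every condition defining $R$,
which proves the claim. Therefore
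\[
  r!\,|L\cap R|\geq|L\cap K_r(\Lambda)|\geq q|R'|-\mu n^r\geq q\,r^{-r}|R|-2\mu n^r,
\]
and the lemma follows since $1\leq r!\leq r^r$.
\end{proof}

\begin{lemma} \label{lem:embed}
  Let $k,\cI,\cJ,F,\alpha,p$ be as in Theorem~\ref{thm:main}, where $F$ has $f$ vertices, $t$ edges
  and root $x$. Let $0<\mu<1$, and let $H$ be a $k$-graph on $n\geq 1/\mu$ vertices satisfying the two
  \texttt{Disc} conditions of that theorem. Put $\beta=k^{-2k}\min\{\alpha,p\}$ and
  $\gamma=(2t+f^2)\mu$.
  \begin{itemize}
    \item[(a)] For any sets $U_w\subseteq V(H)$, $w\in V(F)$, at least
      $\beta^t\prod_w|U_w|-\gamma n^f$ labeled copies $Q$ of $F$ in $H$ have $Q(w)\in U_w$ for all
      $w$.
    \item[(b)] For any $v\in V(H)$, at least $\beta^t(n-1)^{f-1}-\gamma n^{f-1}$ labeled copies $Q$ of
      $F$ in $H$ have $Q(x)=v$.
  \end{itemize}
\end{lemma}

\begin{proof}
We prove both parts together. For (a), let $d=f$ and let $E_1,\dots,E_t$ be the first listing of the
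edges in the definition of $(\cI,\cJ)$-adapted. For (b), let $d=f-1$, use the second listing, and put
$U_x=\{v\}$ and $U_w=V(H)-v$ for $w\neq x$.

Let $N_i$ count the maps $Q:V(F)\to V(H)$, injective or not, such that $Q(w)\in U_w$ for all $w$ and
$Q(E_j)\in H$ for all $j\leq i$. Then $N_0=\prod_w|U_w|$. We show that
\begin{equation} \label{eq:step}
  N_i\geq\beta N_{i-1}-2\mu n^d \qquad (1\leq i\leq t).
\end{equation}

\medskip
\textbf{Case 1:} we are in part (a), or $x\notin E_i$. Fix the values $Q(w)\in U_w$ for $w\notin E_i$.
There are at most $n^{d-k}$ ways to do so. Use $\phi_i$ to identify the extensions of $Q$ to $E_i$ with
the tuples in $V(H)^k$, and let $R$ be the set of extensions counted by $N_{i-1}$. Those counted by
$N_i$ then form $H\cap R$. By (I), each condition $Q(E_j)\in H$ with $j<i$ involves only coordinates in
one member of $\cI$. The same holds for each condition $Q(w)\in U_w$ with $w\in E_i$, because $\cI$ is
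full. So $R$ is $\cI$-determined, and Lemma~\ref{lem:ordered} gives $|H\cap R|\geq\beta|R|-2\mu n^k$.
Summing over the fixed values proves~\eqref{eq:step}.

\medskip
\textbf{Case 2:} we are in part (b) and $x\in E_i$. Fix $Q(x)=v$ and the values $Q(w)\in U_w$ for
$w\notin E_i$. There are at most $n^{d-(k-1)}$ ways to do so. Use $\phi_i$ to identify the extensions
having $Q(w)\in U_w$ for all $w\in E_i-x$ with the tuples in $V(L_H(v))^{k-1}$. The set $R$ of
extensions counted by $N_{i-1}$ is now defined by the conditions $Q(E_j)\in H$, $j<i$, alone, so it is
$\cJ$-determined by (J). The extensions counted by $N_i$ form $L_H(v)\cap R$, and
Lemma~\ref{lem:ordered} gives $|L_H(v)\cap R|\geq\beta|R|-2\mu n^{k-1}$. Summing again
proves~\eqref{eq:step}.

\medskip
Iterating~\eqref{eq:step} gives $N_t\geq\beta^tN_0-2t\mu n^d$. At most $f^2n^{d-1}\leq f^2\mu n^d$ of
the maps counted by $N_t$ are not injective, and the rest are labeled copies of the required kind.
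\end{proof}

\section{Packing $(\cI,\cJ)$-adapted hypergraphs}
\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=v(F)$ and $t=|F|$. The theorem is trivial if $t=0$, so we may assume $f\geq k\geq 2$. With
$\beta=k^{-2k}\min\{\alpha,p\}$, set
\[
  c=\frac{\beta^t}{2^f f!},\qquad
  \epsilon=\frac{c^2}{16f},\qquad
  \gamma=\frac{\beta^t\epsilon^f}{2},\qquad
  \mu=\frac{\gamma}{2t+f^2},\qquad
  n_0=\left\lceil\frac{1}{\mu}\right\rceil.
\]
Note that $\gamma\leq 2^{-f}\beta^t$ and $n_0\geq 4/\epsilon^2$. Given $H$ as in the theorem, let $G$
be the $f$-graph on $V(H)$ whose edges are the images of the labeled copies of $F$ in $H$. We check
conditions (i) and (ii) of Lemma~\ref{lem:matching}.

An $f$-set is the image of at most $f!$ labeled copies, so Lemma~\ref{lem:embed}(b) gives
\[
  \delta(G)\geq\frac{\beta^t(n/2)^{f-1}-\gamma n^{f-1}}{f!}\geq cn^{f-1},
\]
which is (i). If $U_1,\dots,U_f\subseteq V(H)$ each have size at least $\epsilon n$, then by
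Lemma~\ref{lem:embed}(a) at least $(\beta^t\epsilon^f-\gamma)n^f>0$ labeled copies send the $j$th
vertex of $F$ into $U_j$ for every $j$, which gives (ii). Hence $G$ has a perfect matching. Its edges
partition $V(H)$ into vertex sets of copies of $F$, so $H$ has a perfect $F$-packing.
\end{proof}

\end{document}
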